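# Mazet's non-existence theorem for minimal graphs via Lindelöf's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazet proved that, on a domain which agrees with an angular sector outside a compact set, no solution of the minimal surface equation takes the value $+\infty$ on one side and $-\infty$ on the other. We give a short proof from textbook facts. The graph would be conformally a half-plane, and its Gauss map would be a bounded holomorphic function with different limits at the two ends of the boundary, which is impossible. The argument applies to many-sheeted sectors as well. Together with explicit examples, it shows that a solution exists exactly when the opening is a multiple of $2\pi$.

## 1. Introduction

For $\alpha>0$ and $r_0\ge 0$, let
$$S=\{(r,\theta):\ r>r_0,\ |\theta|<\alpha\},$$
with local Euclidean coordinates $x+iy=re^{i\theta}$. This is a plane domain if $\alpha\le\pi$ and a many-sheeted one otherwise. Write $W=\sqrt{1+|\nabla u|^2}$ and consider the problem
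$$
\operatorname{div}\frac{\nabla u}{W}=0\ \text{ in }S,\qquad
\lim_{p\to(r,\pm\alpha)}u(p)=\pm\infty\ \text{ for every }r>r_0. \tag{P}
$$

### Known results

The main theorem of Mazet's paper [M] is the following.

**Theorem A** ([M, Théorème 1]). *Let $0<\alpha<\pi$, and let $\Omega\subset\mathbb R^2$ be a domain that coincides with the sector $\{|\theta|<\alpha\}$ outside a compact set. No solution of the minimal surface equation on $\Omega$ takes the value $+\infty$ on the side $\theta=\alpha$ and $-\infty$ on the side $\theta=-\alpha$.*

By restriction to $r>r_0$ with $r_0$ large, this says precisely that (P) has no solution when $0<\alpha<\pi$. For larger angles, Mazet needs a hypothesis on the conjugate function $\Psi$, which is defined up to a constant by $d\Psi=(u_x\,dy-u_y\,dx)/W$.

**Theorem B** ([M, Théorème 2]). *If $\alpha\ge\pi$, then (P) has no solution with $\Psi\le0$.*

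Mazet's proof of Theorem A, the only one I know of, has four stages.

1. Full sectors are excluded using his boundary regularity theorems, reflection, and Osserman's theorem on the Gauss map [O].
2. Small angles are excluded using a gradient estimate of Jenkins and Serrin [JS] and an asymptotic theorem of Collin and Krust [CK].
3. A blow-down argument shows that $u_\theta>0$ for large $r$. It uses stage 1, his theory of divergence lines, and the Hoffman–Meeks half-space argument [HM].
4. A sequence of Jenkins–Serrin problems is solved to produce a solution with small angle, contradicting stage 2.

### What is new

We give a direct proof, the same for every angle, of the following stronger statement.

**Theorem 1.** *If $u$ solves (P), then $\alpha$ is an integer multiple of $\pi$. Moreover, $\nabla u/W\to(-\sin\alpha,\cos\alpha)$ as $r\to\infty$, uniformly in $\theta$.*

The first assertion contains Theorem A. It also removes the hypothesis on $\Psi$ from Theorem B whenever $\alpha\notin\pi\mathbb Z$. The second assertion immediately gives the remaining cases of Theorem B.

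The whole proof is in Section 2. Besides the basic properties of minimal surfaces, it uses Harnack's inequality, the uniformization theorem and Poisson's formula. It needs no result of [M], no Jenkins–Serrin theory, and no existence or compactness theorem for minimal graphs. Section 3 is a supplement: it deduces Theorem B and shows that every positive multiple of $\pi$ does occur.

The individual ingredients are classical, and we prove them in the form we need. Step 1 is a qualitative version of [JS, Lemma 1], proved with the flat metric familiar from Osserman's work [O] and from Chern's proof of Bernstein's theorem [C]. Step 2 is the standard passage from quadratic area growth to parabolicity; see [LW] for the area bound and [N, W] for more general parabolicity theorems. Step 3 is Lindelöf's theorem. Parabolicity and Lindelöf's theorem are also among the tools used by Fernández and López [FL] for maximal surfaces in Lorentz–Minkowski space. The contribution here is the observation that these three facts alone prove Mazet's theorems.

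## 2. Proof of Theorem 1

Let $u$ solve (P). We identify $S$ with the graph of $u$. The induced metric $ds$ and the orientation of the $(x,y)$-plane make it a Riemann surface. We use the following standard facts [O]: $u$ is real analytic, $x$ and $y$ are harmonic on the graph, and the Gauss map
$$g=\frac{u_x-iu_y}{1+W}$$
is holomorphic on the graph. Clearly $|g|<1$.

### Step 1. At each point of the side $\theta=\pm\alpha$, the function $g$ tends to $-ie^{\mp i\alpha}$.

Put $f=x+iy$ and let $\zeta$ be a local conformal coordinate. On each tangent plane, vertical projection has norm $1$ and preserves orientation. Hence
$$ds=(|f_\zeta|+|f_{\bar\zeta}|)\,|d\zeta|,\qquad |f_{\bar\zeta}|<|f_\zeta|.$$
Since $f_\zeta$ is holomorphic and has no zeros, the conformal metric $d\sigma=|f_\zeta\,d\zeta|$ is flat. It does not depend on the choice of $\zeta$, and
$$d\sigma\le ds\le 2\,d\sigma .$$

Let $q$ be a point of a side, with $r>r_0$, and let $\nu$ be the outer unit normal there. Take a small open half-disc $B\subset S$ with centre $q$ and radius $3\delta$. The distance $\ell$ to the side is an affine function of $(x,y)$ on $B$. It is therefore positive and harmonic on the graph over $B$.

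Let $p\in B$ with $|p-q|<\delta$. A path from $p$ of $ds$-length at most $2\delta$ stays in the set
$$\{p'\in B:\ |p'-p|\le2\delta,\ |u(p')-u(p)|\le2\delta\},$$
which is compact because $|u|\to\infty$ on the side. So the exponential map of $d\sigma$ at $p$ is defined on the disc of radius $\delta$ and takes its values in $B$. By flatness it is a local isometry. Thus $\ell\circ\exp_p$ is a positive harmonic function on a Euclidean disc of radius $\delta$. By Harnack's inequality, its gradient at the centre has norm at most $2\ell(p)/\delta$. At $p$ we therefore have
$$
1-\frac{u_\nu^2}{W^2}=|d\ell|_{ds}^2\le|d\ell|_{d\sigma}^2\le\frac{4\,\ell(p)^2}{\delta^2}.
$$

Hence $|u_\nu|/W\to1$ as $p\to q$. In particular $u_\nu$ has constant sign near $q$. Approaching $q$ along the normal shows that this is the sign of the infinite boundary value. So on the side $\theta=\pm\alpha$ we get $W\to\infty$ and $\nabla u/W\to\pm\nu$. In complex notation $\pm\nu=ie^{\pm i\alpha}$, and so $g\to-ie^{\mp i\alpha}$.

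### Step 2. For $R>\max(r_0,e)$, the graph $\Sigma$ over $S\cap\{r\ge R\}$ is conformally a closed half-plane.

Let $\rho=\sqrt{r^2+u^2}$. By the boundary condition, the subsets $\{\rho\le t\}$ of $\Sigma$ are compact.

We first bound their area. For $t>R$ and $0<\beta<\alpha$, put
$$Q=\{R\le r\le t,\ |\theta|\le\beta\},\qquad T=\max(-t,\min(u,t)).$$
Use $W\le1+|\nabla u|^2/W$ and apply the divergence theorem to $T\,\nabla u/W$:
$$
\int_{Q\cap\{|u|<t\}}W\,dx\,dy\ \le\ |Q|+\int_Q\nabla T\cdot\frac{\nabla u}{W}\,dx\,dy\ \le\ |Q|+t\,|\partial Q|\ \le\ Ct^2,
$$
where $C=5\alpha+2$. Letting $\beta\to\alpha$ gives $\operatorname{Area}(\Sigma\cap\{\rho<t\})\le Ct^2$.

The function $h=\log\log\rho$ tends to $+\infty$ at infinity in $\Sigma$. It also has finite Dirichlet integral. Indeed $|d\rho|_{ds}\le1$, and splitting $\Sigma$ into the sets $\{e^j\le\rho<e^{j+1}\}$ gives
$$
\int_\Sigma|dh|_{ds}^2\,dA\le\sum_{j\ge1}\frac{Ce^{2j+2}}{e^{2j}j^2}<\infty. \tag{1}
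$$

The surface $\Sigma$ is homeomorphic to a closed half-plane and has analytic boundary. Its double is thus a Riemann surface homeomorphic to the plane. By uniformization, the double is $\mathbb C$ or the unit disc. Place a point of $\partial\Sigma$ at $0$. The reflection of the double is then an anticonformal involution fixing $0$. After a rotation it is $\zeta\mapsto\bar\zeta$, and $\Sigma$ is the part where $\operatorname{Im}\zeta\ge0$.

If $\Sigma$ were a half-disc, $h$ would tend to $+\infty$ along every radius. By the Cauchy–Schwarz inequality,
$$\int_{1/2}^1|\partial_t h(te^{i\varphi})|^2\,t\,dt=\infty\qquad\text{for every }\varphi\in(0,\pi).$$
This contradicts (1), because the Dirichlet integral is conformally invariant. Hence $\Sigma$ is the half-plane $\{\operatorname{Im}\zeta\ge0\}$.

### Step 3. The two limits of $g$ are equal.

Now $g$ is bounded and continuous on the closed upper half-plane, and holomorphic inside. The real axis corresponds to the arc $\{r=R,\ |\theta|<\alpha\}$. By Step 1, $g$ has limits $a$ at $+\infty$ and $b$ at $-\infty$ along this axis, and
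$$\{a,b\}=\{-ie^{-i\alpha},\,-ie^{i\alpha}\}.$$
Poisson's formula gives
$$
g(\zeta)=a+(b-a)\frac{\arg\zeta}{\pi}+o(1)\qquad\text{uniformly as }|\zeta|\to\infty, \tag{2}
$$
since the remainder is the Poisson integral of a bounded function that tends to $0$ at $\pm\infty$.

By (2), the holomorphic functions $g(n\zeta)$ converge to $a+(b-a)(\arg\zeta)/\pi$ as $n\to\infty$, locally uniformly in the open half-plane. The limit is holomorphic and takes its values in a line segment, so it is constant. Thus $a=b$. This means $e^{2i\alpha}=1$, that is, $\alpha\in\pi\mathbb Z$.

Finally, $r\to\infty$ implies $|\zeta|\to\infty$, so (2) gives
$$\frac{u_x-iu_y}{W}=\frac{2g}{1+|g|^2}\longrightarrow-ie^{-i\alpha}=-\sin\alpha-i\cos\alpha$$
uniformly in $\theta$. This proves Theorem 1, and with it Theorem A. $\qquad\blacksquare$

## 3. Supplement: the angles $\alpha\ge\pi$

**Proof of Theorem B.** Let $u$ solve (P) with $\alpha\ge\pi$. By Theorem 1, along each ray,
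$$\partial_r\Psi=\frac{u_x\sin\theta-u_y\cos\theta}{W}\longrightarrow-\cos(\alpha-\theta)\qquad(r\to\infty).$$
The limit is $1$ on the ray $\theta=\alpha-\pi$, which lies in $S$, and it is negative for $\theta$ close to $\alpha$. So $\Psi$ is bounded neither above nor below. $\qquad\blacksquare$

The restriction on the angle in Theorem 1 is sharp.

**Proposition 2.** *If $\alpha=k\pi$ with $k\ge1$ an integer, then (P) has a solution for every $r_0\ge0$.*

For $k=1$ the surface below is classical. It is half of Enneper's surface, bounded by a vertical line, and its dual maximal graph appears in [FL, §3].

*Proof.* It suffices to take $r_0=0$. Let $n=2k+1$ and $H=\{\zeta=t+is:\ t>0\}$. Define harmonic functions on $H$ by
$$
F=\frac{(1+\zeta)^n-(1-\bar\zeta)^n}{n}=\int_{-t}^{t}(1+\tau+is)^{2k}\,d\tau,
\qquad
Z=2\operatorname{Im}\int_0^\zeta(1-w^2)^k\,dw .
$$
Then $F_\zeta=(1+\zeta)^{2k}$, $F_{\bar\zeta}=(1-\bar\zeta)^{2k}$ and $Z_\zeta=-i(1-\zeta^2)^k$. So
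$$F_\zeta\overline{F_{\bar\zeta}}+Z_\zeta^2=0,\qquad |F_{\bar\zeta}|<|F_\zeta|.$$
Thus $(F,Z)$ is a conformal minimal immersion and $F$ is a local diffeomorphism. Since $|1+\zeta|^2-|1-\bar\zeta|^2=4t$, we also have
$$
n|F|\ge|1+\zeta|^n-|1-\bar\zeta|^n\ge4t\,|1+\zeta|^{n-2}>0. \tag{3}
$$
The function
$$\Theta=n\operatorname{Arg}(1+\zeta)+\operatorname{Arg}\Big(1-\frac{(1-\bar\zeta)^n}{(1+\zeta)^n}\Big)$$
is a bounded continuous branch of $\arg F$ that vanishes for $s=0$. As $t\to0$, the integral formula gives $F=2t(1+is)^{2k}(1+O(t))$. Hence $\Theta=2k\arctan s+O(t)$, uniformly in $s$.

Consider a sequence that leaves every compact subset of $H$ and along which $|F|$ has a finite positive limit. Since $F=0$ on $\partial H$, the sequence tends to $\infty$. By (3), $t\to0$, and so $|s|\to\infty$. Along any subsequence with $s\to\pm\infty$,
$$
\Theta\to\pm k\pi,\qquad Z\sim 2s^n/n\to\pm\infty. \tag{4}
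$$

The lines $\theta=\pm k\pi$ cut $(0,\infty)\times\mathbb R$ into three open regions. By (4), the local diffeomorphism $\Phi=(|F|,\Theta)$ is proper over each region. So it either misses that region or is a covering over it. It misses the two outer regions because $\Theta$ is bounded. It then misses the two lines because its image is open.

Therefore $\Phi$ is a covering of the simply connected region $S$ by the connected set $H$, hence a diffeomorphism. The function $u=Z\circ\Phi^{-1}$ solves the minimal surface equation on $S$, and (4) gives the boundary values required in (P). $\qquad\blacksquare$

Together, Theorem 1 and Proposition 2 show that **(P) is solvable if and only if the opening $2\alpha$ is a multiple of $2\pi$.**

## References

[C] S.-S. Chern, *Simple proofs of two theorems on minimal surfaces*, Enseign. Math. 15 (1969), 53–61.

[CK] P. Collin and R. Krust, *Le problème de Dirichlet pour l'équation des surfaces minimales sur des domaines non bornés*, Bull. Soc. Math. France 119 (1991), 443–462.

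[FL] I. Fernández and F. J. López, *On the uniqueness of the helicoid and Enneper's surface in the Lorentz–Minkowski space $\mathbb R^3_1$*, arXiv:0707.1946.

[HM] D. Hoffman and W. H. Meeks III, *The strong halfspace theorem for minimal surfaces*, Invent. Math. 101 (1990), 373–377.

[JS] H. Jenkins and J. Serrin, *Variational problems of minimal surface type II. Boundary value problems for the minimal surface equation*, Arch. Rational Mech. Anal. 21 (1966), 321–342.

[LW] P. Li and J. Wang, *Finiteness of disjoint minimal graphs*, Math. Res. Lett. 8 (2001), 771–777.

[M] L. Mazet, *Quelques résultats de non-existence pour l'équation des surfaces minimales*, arXiv:math/0312077.

[N] R. W. Neel, *Brownian motion and the parabolicity of minimal graphs*, arXiv:0810.0669.

[O] R. Osserman, *A Survey of Minimal Surfaces*, 2nd ed., Dover, 1986.

[W] A. Weitsman, *A note on the parabolicity of minimal graphs*, available at math.purdue.edu/~weits/parabolic4.pdf.
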